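\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\epi}{\twoheadrightarrow}

\title{Minimal presentability of groups, splittings and characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
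\subjclass[2020]{Primary 20F05, Secondary 20E08, 20F16, 20B35}
\keywords{Minimal presentation, condensation group, metabelian group, invariant Sigma, chief factor}

\begin{document}

\begin{abstract}
We prove that every finitely generated metabelian group has a minimal presentation, which solves a problem of Bieri, Cornulier, Guyot and Strebel. More generally, a finitely generated group has an infinite minimal presentation, on each of its finite generating sets, as soon as one of its epimorphisms onto $\Z$ does not split over a finitely generated subgroup. Such groups were known to be condensation groups. We extend this criterion to actions on simplicial trees and to real characters. In particular, it covers every finitely generated group without non-abelian free subgroups for which $\Sigma^c$ contains a line, rational or not.
\end{abstract}

\maketitle

\section{Introduction}

In 1937, B.~H.~Neumann \cite{Neu37} exhibited a group on two generators and infinitely many relators, none of which lies in the normal closure of the others. A presentation with finitely many generators and no redundant relator is called \emph{minimal}. Infinite minimal presentations were later found for $\Z\wr\Z$ \cite{Bau61}, for the first Grigorchuk group \cite{Gri99} and for the lamplighter groups \cite{BeGr14}, each time by examining an explicit list of relators. They cannot always be obtained by pruning: Bieri, Cornulier, Guyot and Strebel showed that Abels' group modulo its centre has no minimal presentation at all \cite[Cor.~3.6]{BCGS}.

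The same authors proved that finitely generated, infinitely presented metabelian groups are condensation points in the space of marked groups, and asked whether these groups have minimal presentations \cite[Problem~1.12]{BCGS}. We show that they do. In fact, the hypothesis of the main condensation criterion of \cite{BCGS} always yields an infinite minimal presentation.

\subsection{Strong forms of infinite presentability}

We recall three notions from \cite{BCGS}. A finitely generated group $G$ is \emph{infinitely independently presentable} (INIP) if, for some free group $F$ of finite rank, the kernel of some epimorphism $F\epi G$ is generated by an infinite family of normal subgroups of $F$ with no redundant member. It is of \emph{extrinsic condensation} if, whenever $\Gamma$ is finitely presentable, the kernel of any epimorphism $\Gamma\epi G$ contains uncountably many normal subgroups of $\Gamma$. It is \emph{largely related} if every such kernel maps onto a non-abelian free group. One has
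\[
\text{infinite minimal presentation}\ \Rightarrow\ \text{INIP}\ \Rightarrow\ \text{extrinsic condensation},
\]
and neither implication can be reversed \cite[Rem.~5.3]{BCGS}.

\subsection{Criteria}

An epimorphism $\pi\colon G\epi\Z$ \emph{splits over} $U$ if it is the epimorphism associated with a decomposition of $G$ as an HNN-extension with edge group $U$. If $\pi$ splits over no finitely generated subgroup, then $G$ is largely related and of extrinsic condensation \cite[Thm.~1.7, Cor.~6.3]{BCGS}. We strengthen this as follows.

\begin{theorem}[Cor.~\ref{c:discrete}]\label{i:discrete}
Let $G$ be a finitely generated group. If some epimorphism $G\epi\Z$ splits over no finitely generated subgroup, then $G$ has an infinite minimal presentation on every finite generating set.
\end{theorem}

This is the discrete case of a result on real characters.

\begin{definition}\label{d:height}
Let $\chi\colon G\to\R$ be a non-zero homomorphism and $S$ a finite generating set of $G$. The \emph{height} of a word in $S^{\pm1}$ is the diameter of the set of values taken by $\chi$ on its prefixes. We call $\chi$ \emph{boundedly related} if $G$ has a presentation on $S$ whose relators, possibly infinite in number, have bounded height.
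\end{definition}

This property does not depend on $S$, and for $\chi\colon G\epi\Z$ it means that $\chi$ splits over a finitely generated subgroup (Lemma \ref{l:height}).

\begin{theorem}[Thm.~\ref{t:char}]\label{i:char}
If a finitely generated group has a non-zero real character that is not boundedly related, then it is largely related and has an infinite minimal presentation on every finite generating set.
\end{theorem}

Here $\R$ cannot be replaced by $\R^2$ (Remark \ref{r:abels}). There is also a criterion that needs no character. A \emph{$G$-tree} is a simplicial tree on which $G$ acts without inversions, and $T'$ \emph{dominates} $T$ if there is an equivariant map $T'\to T$.

\begin{theorem}[Thm.~\ref{t:tree}]\label{i:tree}
Let $G$ be finitely generated, and suppose that some $G$-tree is dominated by no $G$-tree with finitely generated edge stabilizers. Then $G$ is largely related and has an infinite minimal presentation on every finite generating set.
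\end{theorem}

This applies, for instance, whenever $G$ splits non-trivially, but never over a finitely generated subgroup.

\subsection{Link with the geometric invariant}

Let $\Sigma^c(G)\subset\Hom(G,\R)$ be the complement of the invariant of Bieri, Neumann and Strebel, and suppose that $G$ has no non-abelian free subgroup. If $\Sigma^c(G)$ contains a line, then $G$ is infinitely presented \cite[Thm.~C]{BNS87}. If the line is rational, then $G$ is of extrinsic condensation \cite[Cor.~1.8]{BCGS}. We obtain the stronger conclusion without assuming rationality.

\begin{corollary}[Cor.~\ref{c:line}]\label{i:line}
Let $G$ be a finitely generated group without non-abelian free subgroups. If $\Sigma^c(G)$ contains a line, then $G$ has an infinite minimal presentation on every finite generating set. In particular, it is of extrinsic condensation.
\end{corollary}

Example \ref{e:stein} gives a group to which this applies, although all its epimorphisms onto $\Z$ have finitely generated kernel. The principal application is the following.

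\begin{corollary}[Cor.~\ref{c:metab}]\label{i:metab}
Every finitely generated, virtually centre-by-metabelian group has a minimal presentation on every finite generating set. In particular, every finitely generated, infinitely presented metabelian group is INIP.
\end{corollary}

This answers both parts of \cite[Problem~1.12]{BCGS}, including the three test cases proposed there: $\Z[1/p]^2\rtimes_{(p,1/p)}\Z$, $\Z[1/pq]\rtimes_{p/q}\Z$ and the free metabelian groups. Later work has studied finitely presented covers of such groups \cite{BGH13} and the lengths of their relations \cite{CoLB19}, but to our knowledge the problem had remained open.

\subsection{Method}

Write $G=F/R$. We show that a minimal presentation exists if every finite subset of $R$ lies in some $M\triangleleft F$ for which $R/M$ is a non-abelian chief factor of $F$. The argument is a non-commutative relative of the use of two primes in the work of Hrbek and R\r{u}\v{z}i\v{c}ka on minimal generating sets of abelian groups \cite{HrRu15}. To find $M$, we map the Cayley graph onto a graph $X$ and let $\pi_1(X)$ act by finitary permutations. This action is a variant of Wilson's graph puzzles \cite{Wil74}. The graphs $X$ come from the half-space argument of Bieri and Strebel \cite{BiSt80} and from Dunwoody's resolution of actions on trees \cite{Dun85}. For an irrational character, a whole family of graphs has to be handled at once, by a compactness argument.

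We have not been able to settle the following.

\begin{problem}
Does every largely related group have a minimal presentation? (It is INIP, by Remark \ref{r:inip}.) Do Theorems \ref{i:char} and \ref{i:tree} have a common extension to actions on $\R$-trees?
\end{problem}

\section{Preliminaries}

Throughout, $G$ is a finitely generated group, $F$ is free with finite basis $S$, and $F\epi G$ is an epimorphism with kernel $R$. Normal closures in $F$ are denoted by $\ncl{\cdot}$. The Cayley graph $\CC$ has vertex set $G$ and an edge from $g$ to $gs$ for each $(g,s)\in G\times S$. We identify $R$ with $\pi_1(\CC,1)$.

\subsection{Graphs}

Multiple edges are allowed. A \emph{trail} is a path without repeated edges, and a \emph{bridge} is an edge lying on no cycle. A \emph{graph map} sends vertices to vertices, and sends each edge to an edge or collapses it to a vertex. We use the following facts.

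\begin{enumerate}[(G1)]
\item In a connected bridgeless graph, any vertex $v$ and any edge $e$ lie on a common closed trail. (Apply Menger's theorem to the finite subgraph made of a path through $v$ and $e$ and of a cycle through each edge of this path.)
\item The fundamental group of a connected bridgeless graph with infinitely many edges is free of infinite rank.
\item A surjective map of connected graphs is $\pi_1$-surjective if any two vertices with the same image are joined by a path with null-homotopic image. (Lift a closed path edge by edge and fill the gaps.)
\end{enumerate}

\subsection{Permutation groups}

We write $\Alt(\Omega)$ for the group of even permutations of $\Omega$ with finite support. The first two facts below are Theorems 3.3E and 3.3D of \cite{DiMo96}; the others are elementary and well known.

\begin{enumerate}[(P1)]
\item (Jordan) If $p$ is prime, a primitive group of finite degree at least $p+3$ that contains a $p$-cycle contains the alternating group.
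\item (Wielandt) A primitive group on an infinite set $\Omega$ that contains a non-trivial element of finite support contains $\Alt(\Omega)$.
\item A group generated by $3$-cycles contains the alternating group on each of its orbits.
\item If a set of transpositions is the edge set of a finite tree, their product in any order is a single cycle through all the vertices.
\item A subdirect product of finitely many non-abelian simple groups projects isomorphically onto the direct product of some of them.
\end{enumerate}

\section{Chief factors and minimal presentations}

\begin{definition}
A \emph{witness} for $F\epi G$ is a normal subgroup $M$ of $F$, contained in $R$, such that $R/M$ is a non-abelian minimal normal subgroup of $F/M$. We say that $G$ has \emph{enough witnesses} if, for every choice of $F\epi G$, every finite subset of $R$ lies in a witness.
\end{definition}

If $M$ is a witness, then $R/M$ is perfect and $\ncl{r}M=R$ for every $r\in R\smallsetminus M$.

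\begin{proposition}\label{p:minimal}
A group with enough witnesses has an infinite minimal presentation on every finite generating set.
\end{proposition}

\begin{proof}
Enumerate $R=\{x_1,x_2,\dots\}$. We construct elements $r_i\in R$ and witnesses $M_i$, two at a time, such that
\begin{equation}\label{e:dual}
r_i\in M_j\iff i\neq j,\qquad\text{and}\qquad x_n\in\ncl{r_1,\dots,r_{2n}}.
\end{equation}
Then $\langle S\mid r_1,r_2,\dots\rangle$ is a presentation of $G$, and $M_i$ shows that $r_i$ is not redundant.

Suppose that the first $k=2n\ge0$ terms are given. Put $P=\ncl{r_1,\dots,r_k}$ and $K=R\cap M_1\cap\dots\cap M_k$. The group $R/K$ embeds in $\prod_{i\le k}R/M_i$, and $\ncl{r_i}$ maps onto the $i$-th factor and trivially to the others. Hence $R=PK$, and $x_{n+1}\in Px$ for some $x\in K$.

Choose a witness $M$ containing $r_1,\dots,r_k,x$. Choose a second witness $M'$ containing these elements and some element of $R\smallsetminus M$; then $MM'=R$. As $R=PK$ and $P\subset M\cap M'$, both $K\cap M$ and $K\cap M'$ are proper subgroups of $K$. So there exists $b\in K\smallsetminus(M\cup M')$.

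Both $\ncl{b}$ and $M'$ map onto the perfect group $R/M$, hence so does $[\ncl{b},M']$. We can therefore pick $a\in\ncl{b}\cap M'$ with $a\notin M$. Set $r=xa$. Then $r\in K\cap M'$ and $r\notin M$. Since $\ncl{r}M=R$, there is $w\in\ncl{r}$ such that $r'=bw$ lies in $M$. As $w\in K\cap M'$, we have $r'\in K$ and $r'\notin M'$. Finally, $\ncl{r,r'}$ contains $b$, hence $a$, hence $x$. So \eqref{e:dual} continues to hold with $(r_{k+1},M_{k+1})=(r,M)$ and $(r_{k+2},M_{k+2})=(r',M')$.
\end{proof}

\begin{lemma}\label{l:index}
If a normal subgroup $H$ of finite index in $G$ has enough witnesses, then so has $G$.
\end{lemma}

\begin{proof}
The preimage $F_0$ of $H$ in $F$ is free of finite rank. For a finite set $\FF\subset R$, the group $\ncl{\FF}$ is finitely generated as a normal subgroup of $F_0$, so it lies in a witness $M_1$ for $F_0\epi H$. Let $M_1,\dots,M_k$ be the distinct $F$-conjugates of $M_1$. They are witnesses for $F_0\epi H$, and their intersection $M$ contains $\FF$.

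Let $P\triangleleft F$ satisfy $M<P\le R$. Then $P$ lies in no $M_i$. For fixed $i$, the group $P$ and all $M_j$ with $j\ne i$ map onto the perfect group $R/M_i$. So does their iterated commutator, which lies in $P\cap\bigcap_{j\ne i}M_j$. Thus $P/M$ contains every factor of $\prod_iR/M_i$, and $P=R$. Hence $M$ is a witness for $F\epi G$.
\end{proof}

\section{Labellings and alternating quotients}

\subsection{The holonomy of a graph}

Let $X$ be a graph, and let $\Omega$ consist of the edges of $X$ and an extra point $*$. The \emph{holonomy} of a path $c=e_1\cdots e_k$ is the product of transpositions
\[
h(c)=(*\ e_1)\cdots(*\ e_k).
\]
It depends only on the homotopy class of $c$. If $c$ is a trail, then $h(c)$ is the cycle $(*\ e_k\ \dots\ e_1)$.

\begin{lemma}\label{l:puzzle}
Let $X$ be connected, bipartite and bridgeless, with infinitely many edges. Then $h(\pi_1(X,v))=\Alt(\Omega)$ for every vertex $v$.
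\end{lemma}

\begin{proof}
A change of base point conjugates $\HH=h(\pi_1(X,v))$, so we may assume that either $X$ is locally finite or $v$ has infinite valence. Closed paths have even length, so $\HH\subset\Alt(\Omega)$. By (G1), $\HH$ is transitive. By (P2), it remains to prove that $\HH$ is primitive. Suppose that $B\ni*$ is a block with $|B|\ge2$ and $B\neq\Omega$.

Let $c$ be any closed trail at $v$ with an edge outside $B$; such trails exist by (G1). The cycle $\sigma=h(c)$ does not preserve $B$, so it moves every point of $B$. Hence $B$ is a block for the regular action of $\langle\sigma\rangle$ on the support of $\sigma$, and so it is an orbit of $\sigma^j$ with $j=(|c|+1)/|B|$. Therefore:
\begin{quote}
$(\dagger)$\quad all edges in $B$ lie on $c$, and every subtrail of $c$ of length at least $(|c|+1)/2$ contains one of them.
\end{quote}

Fix such a $c$. We claim that there is a trail $q$ with $|q|>|c|$ which has both endpoints on $c$ and no edge in common with $c$. If $X$ is locally finite, choose an edge $e$ at distance greater than $|c|$ from $c$ and a closed trail at $v$ through $e$. Let $q$ be its maximal subtrail containing $e$ and no edge of $c$.

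If $v$ has infinite valence, it suffices to find, for every finite set $\Phi$ of edges, a cycle through $v$ avoiding $\Phi$; we then concatenate many edge-disjoint cycles. If there were no such cycle, the infinitely many edges at $v$ outside $\Phi$ would lead to distinct components of $X-\Phi-v$. One of these components would contain no endpoint of an edge in $\Phi$, and the edge leading to it would be a bridge of $X$. This proves the claim.

After reversing $q$ if necessary, we can complete it by an initial and a final segment of $c$ to a closed trail $c'$ at $v$. Then $|c'|+1\le|q|+|c|+1\le2|q|$. By $(\dagger)$ for $c$, no edge of $q$ is in $B$. This contradicts $(\dagger)$ for $c'$.
\end{proof}

\subsection{The space of labellings}

In the rest of this section, $\CC$ may also be a $G$-invariant subdivision of the Cayley graph. Let $E$ be its set of edges. A \emph{labelling} $y$ is an equivalence relation on a subset $E_y$ of $E$. The class $[e]$ of $e\in E_y$ is the \emph{label} of $e$. The labellings form a closed, hence compact, subspace of $2^{E\times E}$, on which $G$ acts by homeomorphisms. We write $\emptyset$ for the labelling with $E_y=\emptyset$.

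Let $\Omega_y$ consist of the labels and the point $*$. For a path $w$ in $\CC$, let $h_y(w)$ be the product of the transpositions $(*\ [e])$ over the successive labelled edges $e$ of $w$. This defines a homomorphism $h_y$ from $R$ to the group of permutations of $\Omega_y$ with finite support. We record two properties.

\begin{enumerate}[(H1)]
\item Let $w_1,\dots,w_n$ be paths. The permutations $h_y(w_i)$ move only $*$ and labels of edges on these paths. Up to renaming these labels, they depend only on the restriction of $y$ to these edges. So, as $y$ varies, there are finitely many possibilities for the tuple $(h_y(w_i))_i$, each occurring on a clopen set.
\item Let $r\in R$, and let $f\in F$ have image $g\in G$. Then $h_y(frf^{-1})$ and $h_{g^{-1}y}(r)$ have the same cycle type on their supports. Indeed, the path $frf^{-1}$ is a conjugate of the translate of $r$ by $g$.
\end{enumerate}

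A surjective graph map $\phi\colon\CC\to X$ defines a labelling: the edges not collapsed by $\phi$ are labelled by their images. For this labelling, $h_y=h\circ\phi$.

\subsection{Construction of witnesses}

\begin{proposition}\label{p:witness}
Let $Y$ be a non-empty $G$-invariant set of labellings such that
\begin{enumerate}[(a)]
\item $Y\cup\{\emptyset\}$ is closed;
\item every $G$-orbit in $Y$ is dense in $Y$;
\item for every $y\in Y$, the set $\Omega_y$ is infinite and $h_y(R)=\Alt(\Omega_y)$.
\end{enumerate}
Then $M=\bigcap_{y\in Y}\ker h_y$ is a witness.
\end{proposition}

\begin{proof}
By (H2), $M$ is normal in $F$, and by (c), $R/M$ is non-abelian. Let $r\in R\smallsetminus M$ and $P=\ncl{r}M$. We have to show that $P=R$.

\smallskip\noindent\emph{Step 1. There are a prime $p$ and $z\in P\smallsetminus M$ such that every $h_y(z)$, $y\in Y$, is a $p$-cycle or trivial.}

Let $a$ be the largest size of the support of $h_y(r)$ for $y\in Y$, and let it be attained at $y_0$. Let $b\le a/2$ be the number of non-trivial cycles of $\sigma=h_{y_0}(r)$. By Dirichlet's theorem, there is $k\ge2$ such that $p=k(a-b)+1$ is prime. Note that $ka<2p$.

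We choose $k$ permutations of $\Omega_{y_0}$ with the cycle type of $\sigma$, as follows. List their $kb$ cycles, starting with the first cycle of each of the $k$ permutations, then the second cycle of each, and so on. Place these cycles in $\Omega_{y_0}$ so that consecutive ones share exactly one point and all other pairs are disjoint. As $k\ge2$, the cycles of any one permutation are disjoint, as they should be. Altogether $k(a-b)+1=p$ points are used, and by (P4) the product of the $k$ permutations is a $p$-cycle.

Since $\Omega_{y_0}$ is infinite, these permutations are conjugate to $\sigma$ in $\Alt(\Omega_{y_0})$. By (c), there is a product $u$ of $k$ conjugates of $r$ in $R$ such that $h_{y_0}(u)$ is a $p$-cycle. Every $h_y(u)$ moves at most $ka<2p$ points. Hence $z=u^{(2p-1)!/p}$ has the required property.

\smallskip\noindent\emph{Step 2. Let $Z\subset P$ be the set of $F$-conjugates of $z$. For every $y\in Y$, the non-trivial elements of $h_y(Z)$ are exactly the $p$-cycles of $\Omega_y$.}

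By (H2), they are $p$-cycles. The set where $h_y(z)\neq1$ is open and non-empty in $Y$, so it meets every orbit by (b). By (H2) again, $h_y(Z)$ contains some $p$-cycle. By (c), it contains all of them.

\smallskip\noindent\emph{Step 3. Every $x\in R$ lies in $P$.}

For a finite set $Z_0\subset Z$, put $D_y=\langle h_y(Z_0)\rangle$. This group is generated by $p$-cycles, so it is the direct product of the groups it induces on its orbits. These groups are primitive, because a $p$-cycle that moves a block forces the blocks to be singletons. Call an orbit \emph{large} if it has at least $p+3$ points. By (P1), the factor belonging to a large orbit is the alternating group on it, which is non-abelian simple.

The set $Y_x=\{y\in Y\mid h_y(x)\neq1\}$ is compact by (a) and (H1). By Step 2, for each $y\in Y_x$ we can choose $Z_0$ so that the support of $h_y(x)$ lies in a large orbit of $D_y$. This condition persists near $y$, and it persists when $Z_0$ is enlarged. So a single $Z_0$ works for all $y\in Y_x$. For this choice, $h_y(x)\in D_y$ for all $y\in Y$.

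Let $H$ be the image of $\langle Z_0,x\rangle$ in $R/M$, and let $P_0=H\cap(P/M)$, a normal subgroup of $H$. Both $H$ and $P_0$ map onto every $D_y$. By (H1), finitely many of these maps suffice to separate the points of $H$. Thus $H$ embeds in a finite product $\prod_i A_i\times\prod_j Q_j$, where the $A_i$ come from large orbits and the $Q_j$ from the other orbits. The group $P_0$ maps onto every $A_i$. The image of $x$ lies in the kernel $K$ of $H\to\prod_jQ_j$.

By (P5), the projection $\bar H$ of $H$ to $\prod_iA_i$ is the direct product of some of the $A_i$. The image of $P_0$ in $\bar H$ is normal and maps onto each factor, so it is $\bar H$. The group $K$ maps isomorphically onto a normal subgroup $\bar K$ of $\bar H$, and $[\bar H,\bar K]=\bar K$. Hence $K=[P_0,K]\subset P_0$, and $x\in P$.
\end{proof}

\section{Splittings and characters}

\subsection{Actions on trees}

Together with Proposition \ref{p:minimal}, the following gives Theorem \ref{i:tree}.

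\begin{theorem}\label{t:tree}
Suppose that a $G$-tree $T$ is dominated by no $G$-tree with finitely generated edge stabilizers. Then $G$ is largely related and has enough witnesses.
\end{theorem}

\begin{proof}
Fix $F\epi G$ and a finite set $\FF\subset R$. After subdividing $\CC$, there is an equivariant graph map $f\colon\CC\to T$. Call \emph{cells} the subgraphs traced out by the $G$-translates of the closed paths in $\FF$. Form a graph $X_0$ from $\CC$ by collapsing the edges that $f$ collapses, and by identifying two vertices, or two edges, whenever they lie on a common cell and have the same image in $T$. Then $f$ factors equivariantly as $\CC\to X_0\to T$, and the second map collapses no edge.

On each cell $\Delta$, the map $\CC\to X_0$ factors through the tree $f(\Delta)$. So it kills $\ncl{\FF}$, and it is $\pi_1$-surjective by (G3).

Let $\ell$ be an edge of $X_0$. Declare two of its preimage edges adjacent if they lie on a common cell. This gives a connected, locally finite graph, on whose vertices the stabilizer of $\ell$ acts freely with finitely many orbits. So this stabilizer is finitely generated. By hypothesis, $X_0$ is therefore not a tree.

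Collapse the bridges of $X_0$. This is a homotopy equivalence onto a bridgeless graph $X$ with at least one edge. A closed path in $X_0$ has even length, as it maps to a closed path in $T$, and it crosses each bridge an even number of times. So $X$ is bipartite. If $X$ had finitely many edges, $G$ would have a finite orbit in $T$, hence a fixed vertex, and a point would dominate $T$. So Lemma \ref{l:puzzle} applies to $X$.

The labelling $y$ defined by $\CC\to X$ is $G$-invariant. Proposition \ref{p:witness}, applied to $Y=\{y\}$, gives a witness containing $\FF$. Moreover, $R/\ncl{\FF}$ maps onto $\pi_1(X)$, which is non-abelian free by (G2). Every finitely presentable cover of $G$ has the form $F/\ncl{\FF}$ for some $F$ and $\FF$, so $G$ is largely related.
\end{proof}

\subsection{Real characters}

Together with Proposition \ref{p:minimal}, the next theorem gives Theorem \ref{i:char}. It is proved in \S\ref{s:proof}.

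\begin{theorem}\label{t:char}
If a non-zero character $\chi\colon G\to\R$ is not boundedly related, then $G$ is largely related and has enough witnesses.
\end{theorem}

\begin{lemma}\label{l:height}
Being boundedly related does not depend on the choice of $F\epi G$. An epimorphism $\chi\colon G\epi\Z$ is boundedly related if and only if it splits over a finitely generated subgroup.
\end{lemma}

\begin{proof}
Let $F'\epi G$ be another choice, with basis $S'$ and kernel $R'$. Choose homomorphisms $\alpha\colon F\to F'$ and $\beta\colon F'\to F$ compatible with the maps to $G$. If $R=\ncl{\mathcal R}$, then $R'$ is normally generated by $\alpha(\mathcal R)$ and the finitely many words $s^{-1}\alpha(\beta(s))$ with $s\in S'$. As $\alpha$ raises heights by at most a constant, the first assertion follows.

The second is the argument of \cite[Thm.~A]{BiSt78}. Take $S=\{u\}\cup S_0$ with $\chi(u)=1$ and $\chi(S_0)=0$, and suppose that the relators have height at most $n\geq1$. Let $B_j\le G$ be generated by the sets $u^iS_0u^{-i}$ with $0\le i\le j$. Let $G_n$ be the HNN-extension of $B_n$ along the isomorphism $B_{n-1}\to uB_{n-1}u^{-1}$. Then $F\epi G$ factors through an epimorphism $F\epi G_n$. Each relator has a conjugate that maps into the base group $B_n$, which embeds in $G$. So each relator is trivial in $G_n$, and $G=G_n$.

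Conversely, if $\chi$ splits over a finitely generated subgroup, then the base group is finitely generated \cite[Rem.~6.2]{BCGS}. The relators of the HNN-presentation then have height at most $1$.
\end{proof}

\begin{corollary}\label{c:discrete}
If an epimorphism $G\epi\Z$ splits over no finitely generated subgroup, then $G$ has an infinite minimal presentation on every finite generating set.\qed
\end{corollary}

This applies to the groups $\operatorname{SL}_d(A)\rtimes\Z$ of \cite[Cor.~1.11]{BCGS}, and to the subgroups $N_{p,q}$ of Thompson's group with $pq<0$ \cite[Cor.~1.10]{BCGS}.

\subsection{The graphs $X(t,d)$}

Fix $\chi\neq0$, and put $N=\ker\chi$ and $m=\max_{s\in S}|\chi(s)|$. For an interval $I$, let $\CC_I$ be the full subgraph of $\CC$ on $\chi^{-1}(I)$.

\begin{lemma}\label{l:strip}
Let $I$ be a compact interval of length at least $2m$. Then $N$ acts transitively on the components of $\CC_I$.
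\end{lemma}

\begin{proof}
Let $g,g'$ be vertices of $\CC_I$, and write $g^{-1}g'$ as a word. We read its letters from $g$ in a new order. As long as letters of both kinds remain, use a letter with $\chi>0$ if the current value of $\chi$ is below the midpoint of $I$, and a letter with $\chi\le0$ otherwise. Along the remaining letters, $\chi$ moves monotonically to $\chi(g')$. The resulting path stays in $\CC_I$ and ends in $Ng'$.
\end{proof}

Let $t\in\R\smallsetminus\chi(G)$ and $d\ge m$. We define a bipartite graph $X=X(t,d)$. Its \emph{upper} vertices are the components of $\CC_{[t-d,\infty)}$, and its \emph{lower} vertices are the components of $\CC_{(-\infty,t+d]}$. Its edges are the components of the \emph{strip} $\CC_{[t-d,t+d]}$. Each edge joins the upper and the lower vertex that contain it.

Define a graph map $\phi\colon\CC\to X$ as follows. A vertex above level $t$ goes to its upper component, and a vertex below level $t$ goes to its lower component. An edge crossing level $t$ goes to its component in the strip. All other edges are collapsed.

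\begin{lemma}\label{l:graph}
\begin{enumerate}[(1)]
\item The map $\phi$ is surjective and $\pi_1$-surjective, and it kills every closed path of height at most $d$. The group $N$ is transitive on the edges of $X$.
\item If $\chi$ is boundedly related, then $X(t,d)$ is a tree for all large $d$.
\item If $\chi$ is not boundedly related, then every $X(t,d)$ is bridgeless and has infinitely many edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From any vertex, repeated steps of size $m$ towards level $t$ lead to an edge crossing it. So every component of each of the three subgraphs contains such an edge, and $\phi$ is onto.

Two vertices above $t$ with the same image are joined by a path in $\CC_{[t-d,\infty)}$. Each excursion of this path below $t$ stays in one component of the strip, so its image is a backtrack. The same holds for vertices below $t$, and (G3) applies.

A closed path of height at most $d$ either does not cross level $t$ or lies in the strip. Its image is then a vertex or a single edge. Transitivity is Lemma \ref{l:strip}.

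(2) For large $d$, the surjection $R\to\pi_1(X)$ is trivial, by (1).

(3) We first show that $\chi$ is boundedly related if some $X=X(t,d)$ is a tree. Let $w$ be a closed path on which $\chi$ has minimum $a$ and maximum $b$, with $b-a>2(d+m)+2$. After a translation, $|t-(a+b)/2|\le m$. Call a path \emph{high} if it lies in $\CC_{[t-d,b]}$, and \emph{low} if it lies in $\CC_{[a,t+d]}$. Such paths have height less than $b-a-1$. It suffices to show that $w$ is a product of conjugates of closed high or low paths, for then $R$ is normally generated by words of height at most $2(d+m)+2$.

Write $w$ cyclically as a product of $2k$ paths, alternately high and low. The break points lie in the strip, and their components form a closed path of length $2k$ in $X$. As $X$ is a tree, this path backtracks. So one of the pieces, say $q$, has the same endpoints as a path $q'$ in the strip. Replacing $q$ by $q'$ changes $w$ by a conjugate of the closed path $qq'^{-1}$, which is high or low. Since $q'$ is both high and low, it can be merged with its neighbours. This lowers $k$ or, if $k=1$, leaves a closed high or low path. The assertion follows by induction.

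Now assume that $\chi$ is not boundedly related. Then $X$ contains a cycle and is edge-transitive, so it is bridgeless. Suppose that it had finitely many edges. For large $d'$, all of them would lie in one component of $\CC_{[t-d',t+d']}$. Every component of this wider strip contains an edge crossing level $t$, so $X(t,d')$ would be a single edge, hence a tree. This is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{t:char}}\label{s:proof}

Fix $F\epi G$, a finite set $\FF\subset R$ and $t_0\notin\chi(G)$. For edges $e,e'$ of $\CC$, let $\delta(e,e')$ be the infimum of those $\delta$ for which $e$ and $e'$ lie in one component of $\CC_{[t_0-\delta,t_0+\delta]}$. Choose $d>m$ larger than the heights of the elements of $\FF$, and different from the countably many numbers $\delta(e,e')$.

By Lemma \ref{l:graph} and (G2), the group $R/\ncl{\FF}$ maps onto the non-abelian free group $\pi_1(X(t_0,d))$. As $F$ and $\FF$ are arbitrary, $G$ is largely related.

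For $t\in t_0+\chi(G)$, let $y_t$ be the labelling defined by $\CC\to X(t,d)$. Then $gy_t=y_{t+\chi(g)}$. Let $Y$ be the set of non-empty labellings in the closure of $\{y_t\}$. The conditions $h_y(r)=1$ for $r\in\FF$ are closed and hold for every $y_t$, so they hold on $Y$. It therefore suffices to verify the hypotheses of Proposition \ref{p:witness}. Condition (a) is clear.

Every $y\in Y$ can be written as
\begin{equation}\label{e:limit}
y=\lim y_{t_i}\qquad\text{with}\qquad t_i\to t\in\R,
\end{equation}
because a labelled edge of $y$ crosses level $t_i$ for all large $i$, so that the $t_i$ are bounded. In particular, $N$ fixes $y$.

\subsubsection{Density of orbits}

We first note that $y_s\to y_{t_0}$ as $s\to t_0$ in $t_0+\chi(G)$. Indeed, since $t_0\notin\chi(G)$, a given edge crosses level $s$, for $s$ near $t_0$, exactly when it crosses level $t_0$. Moreover, if $|s-t_0|<|d-\delta(e,e')|$, then $e$ and $e'$ lie in one component of $\CC_{[s-d,s+d]}$ exactly when $\delta(e,e')<d$.

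Let $V$ be a closed neighbourhood of $y_{t_0}$, and choose $\varepsilon>0$ such that $y_s\in V$ whenever $|s-t_0|<\varepsilon$. Given $y$ as in \eqref{e:limit}, choose $j$ with $|t_i-t_j|<\varepsilon$ for all $i\ge j$, and $g\in G$ with $t_j+\chi(g)=t_0$. Then $gy_{t_i}\in V$ for $i\ge j$, so $gy\in V$. Thus $y_{t_0}$ lies in the closure of $Gy$, which proves (b). It also follows that
\begin{quote}
$(\ddagger)$\quad every open $G$-invariant set of labellings that contains $y_{t_0}$ contains $Y$.
\end{quote}

\subsubsection{The holonomy groups}

Let $y\in Y$. By Lemma \ref{l:graph}(3), the labelling $y_{t_0}$ has infinitely many labels. Having at least $k$ labels is an open invariant condition, so $\Omega_y$ is infinite by $(\ddagger)$. For $g\in G$, put $\HH_g=h_y(\pi_1(\CC,g))$. Parity passes to limits by (H1), so $\HH_g\subset\Alt(\Omega_y)$. Equality requires an argument, since edges with the same $y$-label need not be joined within the strip.

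Call a labelled edge $e$ \emph{good} if, for an endpoint $g$ of $e$, the group $\HH_g$ contains a $3$-cycle moving both $*$ and $[e]$. Conjugation by $(*\ [e])$ shows that the choice of endpoint does not matter. Having a good edge is an open invariant condition on a labelling, and it holds for $y_{t_0}$ by Lemmas \ref{l:puzzle} and \ref{l:graph}. By $(\ddagger)$, the labelling $y$ has a good edge $e$.

We claim that every $e'\in E_y$ is good. With the notation of \eqref{e:limit}, both $e$ and $e'$ lie in $\CC_{[t-m,t+m]}$. By Lemma \ref{l:strip}, there are $n\in N$ and a path $q$ in this subgraph from an endpoint of $ne$ to an endpoint of $e'$. The edge $ne$ is good because $n$ fixes $y$. As $d>m$, for large $i$ the edges $ne$, $e'$ and the path $q$ lie in a single component of $\CC_{[t_i-d,t_i+d]}$. So all labelled edges among them have the same label, first for $y_{t_i}$ and hence for $y$. Thus $[ne]=[e']$, and $h_y(q)$ is trivial or equal to $(*\ [e'])$. Conjugating by $h_y(q)$ proves the claim.

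Let $B_g$ be the orbit of $*$ under the subgroup generated by the $3$-cycles in $\HH_g$. Let $e$ be an edge from $g$ to $g'$. If $e$ is unlabelled, then $\HH_{g'}=\HH_g$. If $e$ is labelled, then $\HH_{g'}$ is the conjugate of $\HH_g$ by $(*\ [e])$. This transposition preserves $B_g$, because $e$ is good. In both cases $B_{g'}=B_g$. So $B_g$ does not depend on $g$, and it contains every label. By (P3), $\HH_1=\Alt(\Omega_y)$. This is (c), and the theorem is proved.\qed

\section{Geometric invariant and metabelian groups}

\subsection{Lines in $\Sigma^c(G)$}

A non-zero character $\chi$ lies in $\Sigma(G)$ if and only if $\CC_{[0,\infty)}$ is connected; see \cite{Str12}. This agrees with the definition used in \cite{BNS87,BCGS} up to a sign, which is immaterial when one asks for a line in $\Sigma^c(G)$. If $\CC_{[a,\infty)}$ is connected, then so is $\CC_{[b,\infty)}$ for every $b\le a$ and hence, by translation, for every $b$.

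\begin{corollary}\label{c:line}
Suppose that $\Sigma^c(G)$ contains a line $\R\chi$, and that $\ker\chi$ has no non-abelian free subgroup. Then $G$ is largely related and has enough witnesses. In particular, it has an infinite minimal presentation on every finite generating set.
\end{corollary}

\begin{proof}
By Theorem \ref{t:char}, we need only show that $\chi$ is not boundedly related. We follow the argument of \cite{BiSt80,BNS87}. Since $\pm\chi\notin\Sigma(G)$, every $X(t,d)$ has at least two upper and two lower vertices.

If $\chi$ were boundedly related, some $X=X(t,d)$ would be a tree. The group $N$ acts edge-transitively on $X$ and preserves the bipartition. So $N$ is an amalgam, in which the indices of the edge group are the two valences of $X$. Both valences are at least $2$, since $X$ is not a star. Neither exceeds $2$, since $N$ has no non-abelian free subgroup. So $X$ is a line.

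Choose $d'>d$ such that one edge of $X$ and its two neighbours lie in a single component of $\CC_{[t-d',t+d']}$. By transitivity the same holds for every edge. Hence $X(t,d')$ is a single edge, a contradiction.
\end{proof}

\subsection{Metabelian groups and beyond}

\begin{corollary}\label{c:metab}
Let $G$ be finitely generated and virtually centre-by-metabelian. Then $G$ has a minimal presentation on every finite generating set.
\end{corollary}

\begin{proof}
If $G$ is finitely presentable, delete redundant relators from a finite presentation. Otherwise, let $H$ be a centre-by-metabelian normal subgroup of finite index. It is finitely generated and infinitely presented, so $\Sigma^c(H)$ contains a line \cite[Cor.~6.15]{BCGS}; for metabelian $H$ this is \cite[Thm.~A]{BiSt80}. Now apply Corollary \ref{c:line}, Lemma \ref{l:index} and Proposition \ref{p:minimal}.
\end{proof}

Since $\Sigma^c(G/G'')\subset\Sigma^c(G)$, Corollary \ref{c:line} also covers every finitely generated group without non-abelian free subgroups for which $G/G''$ is infinitely presented. The free solvable groups of finite rank at least $2$ and derived length at least $2$ are examples.

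\begin{remark}\label{r:abels}
Let $G$ be the quotient of Abels' group $A_4$ by its centre. It is (2-nilpotent)-by-abelian and has no minimal presentation \cite[Cor.~3.6, Rem.~6.14]{BCGS}. So Corollary \ref{c:metab} does not extend to this class.

The same group shows that Theorem \ref{i:char} fails for homomorphisms to $\R^2$. The diagonal entries give an epimorphism $\psi\colon G\epi\Z^2$ with nilpotent kernel. Suppose that $G$ had relators of bounded height with respect to $\psi$. They would be closed paths in the full subgraph of $\CC$ over a finite subset of $\Z^2$. The kernel of $\psi$ acts freely on this subgraph, with finite quotient. So the stabilizer of each component is finitely generated nilpotent, hence finitely presentable. Finitely many of these closed paths would then suffice to present $G$, which is false.
\end{remark}

\begin{remark}\label{r:inip}
The INIP property alone is much easier to obtain: every largely related group has it. Exhaust $R$ by increasing finite sets $\FF_n$, let $p_n$ be the $n$-th prime, and put $M_n=\ncl{\FF_n}[R,R]R^{p_n}$. Each $M_n$ is a proper subgroup of $R$, and each element of $R$ lies in almost all $M_n$. The resulting map $R\to\bigoplus_nR/M_n$ is onto, since the summands have coprime exponents. The preimages of the summands generate $R$, and none of them is redundant.
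\end{remark}

\subsection{Stein's group $F_{2,3}$}

\begin{example}\label{e:stein}
Let $\Gamma=F_{2,3}$ be the group of increasing piecewise linear homeomorphisms of $[0,1]$ with breakpoints in $\Z[1/6]$ and slopes of the form $2^i3^j$. Let $\lambda$ and $\rho$ be the logarithms of the slopes at $0$ and $1$. We use the following facts, all to be found in \cite{SpZa21}. The group $\Gamma$ has no non-abelian free subgroup, and $\Gamma'$ is non-abelian simple. The pair $(\lambda,\rho)$ identifies $\Gamma/\Gamma'$ with $(\Z\log2+\Z\log3)^2$. A subgroup containing $\Gamma'$ is finitely generated if and only if neither $\lambda$ nor $\rho$ vanishes on it.

The group $G=\ker(\lambda+\rho)$ is therefore finitely generated. The kernel of any epimorphism $G\epi\Z$ contains $\Gamma'$. The character $\lambda|_G=-\rho|_G$ does not vanish on this kernel, because $\lambda(G)$ is not cyclic. So the kernel is finitely generated, and neither Theorem 1.7 nor Corollary 1.8 of \cite{BCGS} applies to $G$.

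On the other hand, choose $\varepsilon>0$ such that the generators of $G$ and their inverses are linear on $[0,\varepsilon]$. Suppose that $g$ is joined to $1$ by a path along which $\lambda\ge0$. By induction along the path, $g^{-1}$ is linear on $[0,\varepsilon]$ with slope at most $1$. Some elements of $\Gamma'$ are not linear there, so $\lambda|_G\notin\Sigma(G)$. In the same way, $\rho|_G\notin\Sigma(G)$. Thus $\Sigma^c(G)$ contains the irrational line $\R\lambda|_G$. By Corollary \ref{c:line}, the group $G$ has an infinite minimal presentation and is of extrinsic condensation.
\end{example}

\begin{thebibliography}{BCGS14}

\bibitem[Bau61]{Bau61} G.~Baumslag, \emph{Wreath products and finitely presented groups}, Math. Z. \textbf{75} (1961), 22--28.

\bibitem[BG14]{BeGr14} M.~G.~Benli and R.~Grigorchuk, \emph{On the condensation property of the Lamplighter groups and groups of intermediate growth}, arXiv:1405.1680.

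\bibitem[BGH13]{BGH13} M.~G.~Benli, R.~Grigorchuk and P.~de la Harpe, \emph{Amenable groups without finitely presented amenable covers}, Bull. Math. Sci. \textbf{3} (2013), 73--131.

\bibitem[BCGS14]{BCGS} R.~Bieri, Y.~Cornulier, L.~Guyot and R.~Strebel, \emph{Infinite presentability of groups and condensation}, J. Inst. Math. Jussieu \textbf{13} (2014), 811--848; arXiv:1010.0271. Numbering follows the version of September 9, 2013.

\bibitem[BNS87]{BNS87} R.~Bieri, W.~D.~Neumann and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem[BS78]{BiSt78} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem[BS80]{BiSt80} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

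\bibitem[CLB16]{CoLB19} Y.~Cornulier and A.~Le Boudec, \emph{Densely related groups}, arXiv:1610.09469.

\bibitem[DM96]{DiMo96} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[Dun85]{Dun85} M.~J.~Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[Gri99]{Gri99} R.~I.~Grigorchuk, \emph{On the system of defining relations and the Schur multiplier of periodic groups generated by finite automata}, in: Groups St.~Andrews 1997 in Bath, I, Cambridge Univ. Press, 1999, 290--317.

\bibitem[HR15]{HrRu15} M.~Hrbek and P.~R\r{u}\v{z}i\v{c}ka, \emph{Characterization of Abelian groups with a minimal generating set}, Quaest. Math. \textbf{38} (2015), 103--120.

\bibitem[Neu37]{Neu37} B.~H.~Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

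\bibitem[SZ20]{SpZa21} R.~Spahn and M.~C.~B.~Zaremsky, \emph{The BNSR-invariants of the Stein group $F_{2,3}$}, arXiv:2012.05000.

\bibitem[Str12]{Str12} R.~Strebel, \emph{Notes on the Sigma invariants}, arXiv:1204.0214.

\bibitem[Wil74]{Wil74} R.~M.~Wilson, \emph{Graph puzzles, homotopy, and the alternating group}, J. Combin. Theory Ser. B \textbf{16} (1974), 86--96.

\end{thebibliography}

\end{document}
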